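\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}
\begin{document}

\title{On the Number of Generations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rivero encoded the ordering ambiguity of a discrete first derivative in a Dirac operator with two generations, and conjectured that second derivatives need three. We make the conjecture precise and prove it to all orders: over any bounded range of the ambiguity, the $n$-th derivative needs exactly $n+1$ generations. For $n\ge2$, with the ambiguity fixed independently in each derivation, we find all the minimal models and show that they force the masses to be equal. One more generation is necessary and sufficient to split the masses.
\end{abstract}

\section{A loaded frame as analogy}

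Write $f_0=f(t)$, $f_\pm=f(t\pm\Delta)$, and
\[
\partial_+f=\frac{f_+-f_0}{\Delta},\qquad \partial_-f=\frac{f_0-f_-}{\Delta}.
\]
The two generation model of \cite{gen} is made of four averages and a mass matrix,
\[
a_1=\frac{f_++f_0}2,\quad a_2=\frac{f_-+f_0}2,\quad b_1=\frac{f_++f_-}2,\quad b_2=f_0,\qquad
M=\frac2\Delta\begin{pmatrix}\mu&\lambda\\ \lambda&\mu\end{pmatrix}.
\]
Its commutator is built from the matrix $X_{ij}=M_{ij}(b_j-a_i)$. With $\delta=\lambda\partial_++\mu\partial_-$, $u=(-1,1)^T$ and $v=(1,1)^T$ we have
\[
X=\begin{pmatrix}-\mu\partial_-&-\lambda\partial_+\\ \lambda\partial_+&\mu\partial_-\end{pmatrix},
\qquad Xv=\delta\,u,\qquad X^Tu=\delta\,v .
\]

Now regard the averages as points, and join each $a_i$ to each $b_j$ by a bar with stress $u_iM_{ij}v_j$. The last two equations say that this frame balances forces parallel to $\delta$, applied in one sense at the $a_i$ and in the opposite sense at the $b_j$. A change of ordering turns the load and changes the stresses, but leaves the frame in place.

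Here the frame is a parallelogram, because $a_1+a_2=b_1+b_2$, and it bears every load in its plane. For a second derivative the load moves in three dimensions. To count generations is then to ask how many joints a frame needs in order to bear it.

\section{Introduction}

Ordering rules correspond to discretizations in the path integral \cite{dowker}. Rivero proposed that generations record this freedom \cite{conj,gen}. In \cite{gen} he gave the model above, with masses proportional to $|\lambda\pm\mu|$, and conjectured that second order derivatives require three generations. A $3\times3$ example appears in \cite{conj}, where iterated commutators give derivatives up to terms that vanish in the continuum limit. The sequel \cite{amb} argues for three generations against four by counting parameters, without a model. We know of no earlier lower bound or classification. The related question of lattice spectral triples is treated in \cite{gs,triples}, and different mechanisms for generations are proposed in \cite{ks,yuma}.

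Here we replace the $n$-th derivative by
\begin{equation}\label{family}
\delta=\prod_{k=1}^n(\lambda_k\partial_++\mu_k\partial_-),\qquad \lambda_k+\mu_k=1 .
\end{equation}
Call the weights $\lambda_k$ \emph{tied} if they are all equal, and \emph{independent} if they vary separately. Both options are suggested in \cite{gen}. We prove the following.
\begin{itemize}
\item For weights in a bounded interval, tied or independent, the least number of generations is $n+1$. The case $n=2$ is the conjecture. The count extends to partial derivatives (Theorem \ref{count}).
\item For $n\ge2$ and independent weights, every model with $n+1$ generations is a cross-polytope, an octahedron when $n=2$. Its masses are all equal for generic weights (Theorem \ref{rigid}).
\item With $n+2$ generations one can have all real weights, a mass matrix linear in $\delta$, a fixed state and unequal masses. For $n\ge2$ and independent weights, each of these four properties requires the extra generation (Theorems \ref{extra} and \ref{four}).
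\end{itemize}

The frames of Section 1 are the complete bipartite frameworks of rigidity theory \cite{br,wh}, from which we borrow the picture. For three generations the problem is also close to that of the Weddle surface, the locus of centres from which six points project onto a conic \cite{weddle}. The proofs use no result from either subject. In each section the derivation comes first and the theorem records its outcome.

\section{From Averages to Pseudofermions}

Fields $f$ are arbitrary real functions on a lattice. A \emph{functional} is a real linear combination of finitely many values of $f$. It is an \emph{average} if its coefficients are nonnegative with sum one, and a \emph{rule} if it is nonzero and its coefficients have sum zero.

A \emph{model with $N$ generations} is a list of functionals $a_1,\dots,a_N,b_1,\dots,b_N$. Following \cite{gen}, put $f_\uparrow=\diag(a_if)$, $f_\downarrow=\diag(b_jf)$ and
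\[
A_f=\begin{pmatrix}f_\uparrow&\\&f_\downarrow\end{pmatrix},\qquad
D=\begin{pmatrix}&M\\M^*&\end{pmatrix}.
\]
Here $M$ is any complex $N\times N$ matrix, and its singular values are the \emph{masses}. Then
\[
[D,A_f]=\begin{pmatrix}&X_f\\-X_f^*&\end{pmatrix},\qquad
X_f=Mf_\downarrow-f_\uparrow M,\qquad (X_f)_{ij}=M_{ij}\,(b_j-a_i)f .
\]

We say that the model \emph{carries} the rule $\delta$ if there are a matrix $M$ and a vector $\Psi\neq0$ such that
\begin{equation}\label{carry}
-[D,A_f]^2\,\Psi=(\delta f)^2\,\Psi\qquad\text{for all }f .
\end{equation}
Both $M$ and $\Psi$ may depend on $\delta$ in any way, but the model is fixed.\footnote{If the model could change with $\delta$, one generation with $b_1-a_1$ proportional to $\delta$ would always do.} The example of Section 1 has this property for every $\lambda\partial_++\mu\partial_-$.

The conjecture in \cite{gen} is informal, so we also consider two weaker readings. The model \emph{weakly carries} $\delta$ if, for some $M$, either
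\begin{itemize}
\item[(W1)] $(\delta f)^2$ is an eigenvalue of $-[D,A_f]^2$ for every $f$, or
\item[(W2)] $-\Tr\big(\rho\,[D,A_f]^2\big)=(\delta f)^2$ for all $f$, with a matrix $\rho\ge0$ independent of $f$.
\end{itemize}
In (W1) the eigenvector may move with $f$. Condition (W2) includes both the trace and the expectation value used in \cite{gen}.

Equation (\ref{carry}) can be made linear. Write $\Psi=(\psi_\uparrow,\psi_\downarrow)$. If $\psi_\downarrow\ne0$, let $v=\psi_\downarrow/|\psi_\downarrow|$. Then $X_f^*X_fv=(\delta f)^2v$, so $|X_fv|=|\delta f|$. The linear map $f\mapsto X_fv$ therefore vanishes on $\ker\delta$, and equals $(\delta f)u$ for a unit vector $u$. It follows that $X_f^*u=(\delta f)v$ when $\delta f\ne0$, and by linearity for all $f$. If $\psi_\downarrow=0$, start from $u=\psi_\uparrow/|\psi_\uparrow|$ instead. In components,
\begin{equation}\label{balance}
\sum_jM_{ij}v_j\,(b_j-a_i)=u_i\,\delta,\qquad
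\sum_i\overline{M_{ij}}\,u_i\,(b_j-a_i)=v_j\,\delta .
\end{equation}
Conversely, any solution of (\ref{balance}) with $v\neq0$ gives (\ref{carry}) with $\Psi=(0,v)$.

Our lower bounds hold for arbitrary functionals. In the constructions we take the $a_i,b_j$ to be rules, and they can always be turned into averages. Let $o$ be the uniform average over all the sites involved. For small $\epsilon>0$ the functionals $o+\epsilon a_i$, $o+\epsilon b_j$ are averages, and with $M/\epsilon$ they give the same $X_f$ and the same mass ratios.

\section{From Ambiguity to a Count}

Consider the $2N$ spaces
\[
U_i=\spn\{b_j-a_i:\ 1\le j\le N\},\qquad U'_j=\spn\{b_j-a_i:\ 1\le i\le N\},
\]
each of dimension at most $N$. We first show that a weakly carried rule lies in one of them.

Assume (W2) and write $\rho=\sum_k\Psi_k\Psi_k^*$. Then $\sum_k|[D,A_f]\Psi_k|^2=(\delta f)^2$. Every component of every $[D,A_f]\Psi_k$ is thus a complex linear form in $f$ that vanishes on $\ker\delta$, so it equals $z\delta$ for some $z\in\mathbb C$. At least one has $z\neq0$. That component is a complex combination of the $b_j-a_i$, with $i$ fixed or with $j$ fixed. Dividing by $z$ and taking real parts puts $\delta$ in $U_i$ or in $U'_j$.

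Assume instead (W1), and suppose that $\delta$ lies in no $U_i$. Let $F$ be the space of fields with $b_1f=\dots=b_Nf$, and put $\ell_i=b_1-a_i$. On $F$ we have
\[
X_f=\diag(\ell_if)\,M .
\]
A functional belongs to $U_i$ exactly when its restriction to $F$ is a multiple of $\ell_i|_F$. Hence $\delta|_F\ne0$. Also, if $I$ is the set of $i$ with $\ell_i|_F\neq0$, then no $\ell_i$ with $i\in I$ vanishes identically on $F\cap\ker\delta$. So we can choose $g,h\in F$ with
\[
\delta g=0,\qquad \ell_ig\neq0\quad(i\in I),\qquad \delta h=1 .
\]
For small $s$, including $s=0$, the rank of $X_{g+sh}$ is the rank of the rows of $M$ indexed by $I$. As the rank is constant, the nonzero singular values stay away from zero. But (W1) says that $|s|$ is a singular value, which is a contradiction.

Next comes a construction. Let $e_1,\dots,e_r$ be linearly independent rules. Their \emph{mirror model} is
\[
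a_i=-e_i,\qquad b_i=e_i ,
\]
whose joints are the vertices of a cross-polytope. With $E=\diag(e_if)$ it has $X_f=ME+EM$. Given a rule $\delta=\sum c_ie_i$ with no two $c_i$ of opposite signs, put
\begin{equation}\label{mirror}
\sigma=\sum_ic_i,\qquad v_i=\sqrt{c_i/\sigma},\qquad M=\sigma\left(vv^T-\tfrac12\right).
\end{equation}
Then $Mv=\frac\sigma2v$, and
\[
X_fv=\sigma\,(v^TEv)\,v-\tfrac\sigma2Ev+\tfrac\sigma2Ev=(\delta f)\,v .
\]
Since $X_f$ is real and symmetric, $\delta$ is carried.

Now take a family of rules $\delta(\lambda)$ that is polynomial in $\lambda\in\Lambda$, where $\Lambda\subset\mathbb R^k$ is bounded and has nonempty interior. Call it \emph{normalized} if $\delta(\lambda)f_*=1$ for some fixed field $f_*$. Let $V$ be its span and $r=\dim V$.

Suppose that a model with $N<r$ weakly carries the family. Each $U_i$ and each $U'_j$ meets $V$ in a proper subspace, so a product of $2N$ nonzero linear forms on $V$ vanishes at every $\delta(\lambda)$. One factor must then be the zero polynomial in $\lambda$, contrary to the definition of $V$. On the other hand, a normalized family is a bounded subset of the hyperplane $\{\delta\in V:\delta f_*=1\}$. It lies in a simplex of that hyperplane, and the mirror model of the $r$ vertices carries it. We have proved:

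\begin{theorem}\label{count}
Let a normalized polynomial family of rules, over a bounded parameter set with nonempty interior, span a space of dimension $r$. The least number of generations of a model that carries the whole family is $r$. The least number for weak carrying is also $r$.
\end{theorem}

The family (\ref{family}) is normalized by $f_*=t^n/n!$. The rules $\partial_+^k\partial_-^{n-k}$, $0\le k\le n$, are distinct translates of $\partial_-^n$, hence linearly independent. Their coefficients for tied weights are $\binom nk\lambda^k(1-\lambda)^{n-k}$, which are linearly independent too. So $r=n+1$, whether the weights are tied or not. In several variables, with separate weights for each direction, the same argument gives
\[
r=(n_1+1)\cdots(n_d+1)\qquad\text{for }\ \partial_1^{n_1}\cdots\partial_d^{n_d}.
\]
Thus $\partial_t^2$ needs three generations, as conjectured, while $\partial_x\partial_y$ needs four.

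For instance, let $\bar f$ be the mean of $f$ over the five sites $t-2\Delta,\dots,t+2\Delta$. All the second derivatives (\ref{family}) with weights in $[0,1]$ are carried by the averages
\[
f_{\uparrow},f_{\downarrow}=\bar f\mp\frac{\Delta^2}{10}\diag\big(\partial_+^2f,\ \partial_+\partial_-f,\ \partial_-^2f\big),
\]
with
\[
M=\frac5{\Delta^2}(2vv^T-1),\qquad
v^T=\Big(\sqrt{\lambda_1\lambda_2},\ \sqrt{\lambda_1\mu_2+\mu_1\lambda_2},\ \sqrt{\mu_1\mu_2}\Big).
\]
The three masses are all $5/\Delta^2$, and the ambiguity shows only in the mixing.

\section{From Minimality to Equal Masses}

We now show that no other choice of minimal model avoids this degeneracy. Call a set $S\subset V$ \emph{dense} if no nonzero homogeneous polynomial on $V$ vanishes on it. Removing from a dense set the points of finitely many proper subspaces leaves a dense set.

The family (\ref{family}) with $(\lambda_1,\dots,\lambda_n)$ in any nonempty open set is dense in its span. Indeed, its coordinates in the basis $\partial_-^{n-k}(\partial_+-\partial_-)^k$ are $1$ and the elementary symmetric polynomials in the $\lambda_k$, and the latter are algebraically independent.

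Let $r=\dim V\ge3$, and suppose that a model with $r$ generations carries a dense set $S\subset V$.

\paragraph{Rows and columns are bases.}
Finitely many subspaces are spanned by subsets of the differences $b_j-a_i$. For each of them that does not contain $V$, remove its points from $S$. Take a remaining $\delta$, a solution of (\ref{balance}), and an index with $u_i\ne0$. Then $\delta$ is in the real span of the $b_j-a_i$ with $v_j\neq0$, so this span contains $V$. Hence every $v_j$ is nonzero and the row $(b_j-a_i)_j$ is a basis of $V$. The same argument now applies to every column $(b_j-a_i)_i$, and then to every row. All of them are bases of $V$, and all $u_i,v_j$ are nonzero.

Subtracting $a_1$ from all the functionals, we regard them as points of $V$. Define nonzero linear forms $G_{ij},H_{ij}$ on $V$ by
\begin{equation}\label{GH}
x=\sum_jG_{ij}(x)\,(b_j-a_i)\quad\text{for each }i,\qquad
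x=\sum_iH_{ij}(x)\,(b_j-a_i)\quad\text{for each }j .
\end{equation}
Equations (\ref{balance}) become
\begin{equation}\label{entries}
M_{ij}v_j=u_i\,G_{ij}(\delta),\qquad \overline{M_{ij}}\,u_i=v_j\,H_{ij}(\delta).
\end{equation}
Put $p_i=|u_i|^2$ and $q_j=|v_j|^2$. Computing $\bar u_iM_{ij}v_j$ from each equation gives
\begin{equation}\label{pq}
p_i\,G_{ij}(\delta)=q_j\,H_{ij}(\delta).
\end{equation}
We multiply four such relations and cancel $p_ip_kq_jq_l$, obtaining
\begin{equation}\label{quartic}
G_{ij}G_{kl}H_{il}H_{kj}=G_{il}G_{kj}H_{ij}H_{kl}.
\end{equation}
This holds on a dense set, so it is an identity of polynomials on $V$.

\paragraph{Three facts about the forms.}
By (\ref{GH}), $G_{ij}$ takes a common value at $a_i$ and at all $b_l$ with $l\ne j$, and exceeds it by $1$ at $b_j$. Likewise $H_{ij}$ takes a common value at $b_j$ and at all $a_k$ with $k\neq i$, and falls short of it by $1$ at $a_i$. Write $\sim$ for proportionality.
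\begin{enumerate}
\item[(a)] \emph{If $G_{ij}\sim G_{kl}$ then $j=l$, and if $H_{ij}\sim H_{kl}$ then $i=k$.} For $j\ne l$, take a third index $m$. Then $G_{ij}(b_j-b_m)=1$ while $G_{kl}(b_j-b_m)=0$. The case of $H$ is symmetric.
\item[(b)] \emph{The forms $G_{1j},\dots,G_{rj}$ are not all proportional, and neither are $H_{i1},\dots,H_{ir}$.} In the first case a nonzero form would vanish on the basis $(b_l-a_i)_i$, for any $l\neq j$. The second case is symmetric.
\item[(c)] \emph{For each $j$ there is a $k$ with $G_{kj}\not\sim H_{kj}$.} The forms $G_{1j},\dots,G_{rj}$ vanish on the differences $b_l-b_m$ with $l,m\ne j$, which span a space of dimension $r-2$. So these forms span at most two dimensions. But $H_{1j},\dots,H_{rj}$ are a dual basis and span $r\ge3$.
\end{enumerate}

\paragraph{Matching rows with columns.}
Fix a nonzero linear form $\ell$, and let $\nu_{ij}\in\{-1,0,1\}$ be the multiplicity of the factor $\ell$ in $G_{ij}/H_{ij}$. Unique factorization in (\ref{quartic}) gives
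\begin{equation}\label{nu}
\nu_{ij}+\nu_{kl}=\nu_{il}+\nu_{kj}.
\end{equation}
By (a), the $G$'s proportional to $\ell$ lie in one column $j_0$, and the $H$'s proportional to $\ell$ lie in one row $i_0$. (If there are none, choose the index at will.) So $\nu$ vanishes outside this row and this column, and (\ref{nu}) forces
\[
\nu_{kj_0}=\xi\quad(k\ne i_0),\qquad \nu_{i_0l}=-\eta\quad(l\neq j_0),\qquad \nu_{i_0j_0}=\xi-\eta,
\]
with $\xi,\eta\in\{0,1\}$. The cases $(\xi,\eta)=(1,0)$ and $(0,1)$ contradict (b). Hence either $\nu=0$ or $\xi=\eta=1$.

Say that row $i$ and column $j$ are \emph{matched} if the forms $G_{kj}$ $(k\neq i)$ and $H_{il}$ $(l\ne j)$ are all proportional to one another. If $G_{kj}\not\sim H_{kj}$, the choice $\ell=G_{kj}$ gives $\nu_{kj}=1$, so $\xi=\eta=1$, $j_0=j$ and $i_0\neq k$. That is,
\begin{equation}\label{match}
G_{kj}\not\sim H_{kj}\quad\Longrightarrow\quad\text{column $j$ is matched with a row other than $k$.}
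\end{equation}
By (c), every column is matched. If column $j$ were matched with two rows, a third row would link the two groups of forms and make $G_{1j},\dots,G_{rj}$ all proportional, against (b). In the same way no row is matched with two columns. The matching is therefore a bijection, and we reorder the $b_j$ so that row $i$ is matched with column $i$. Then (\ref{match}) gives $G_{ii}\sim H_{ii}$ for every $i$.

\paragraph{The shape.}
Let $x_i$ be the value of $G_{ii}$ at $a_i$ and at the $b_k$ with $k\neq i$. Its value at $b_i$ is $x_i+1$. Since $G_{ii}\sim H_{ii}$, this is also its value at the $a_k$ with $k\ne i$. With $e_k=(b_k-a_k)/2$ we get
\[
G_{ii}(a_k+b_k)=2x_i+1\quad\text{for all }k,\qquad
G_{ii}(e_k)=\begin{cases}\frac12,&k=i,\\[2pt]-\frac12,&k\ne i.\end{cases}
\]
The matrix $G_{ii}(e_k)$ has eigenvalues $1$ and $1-r/2$, so it is invertible.\footnote{It is singular for $r=2$, the case of the parallelogram.} Thus the $e_k$ are a basis of $V$ and the $G_{ii}$ are a basis of its dual. The first equation then shows that $a_k+b_k$ does not depend on $k$. Up to a common shift, this is the mirror model.

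\paragraph{The masses.}
In the mirror model, let $\delta=\sum c_ie_i$ be any carried rule with all $c_i\neq0$, and let $\sigma=\sum c_i$. From (\ref{GH}),
\[
G_{ij}(\delta)=c_j\quad(j\ne i),\qquad G_{ii}(\delta)=c_i-\sigma/2,\qquad H_{ij}=G_{ji}.
\]
Relation (\ref{pq}) reads $p_i/c_i=q_j/c_j$ for $i\ne j$. As $r\ge3$, all these ratios coincide. Since $u$ and $v$ are unit vectors, we obtain $\sigma\neq0$ and $p_i=q_i=c_i/\sigma>0$. Now (\ref{entries}) determines $M$: it is the matrix (\ref{mirror}), with rows and columns multiplied by phases. And (\ref{mirror}) is $\sigma/2$ times an orthogonal matrix. So we have:

\begin{theorem}\label{rigid}
Let $r=\dim V\ge3$. A model with $r$ generations that carries a dense subset of $V$ is, up to reordering and a common shift, the mirror model of a basis $e_1,\dots,e_r$ of $V$. It carries a rule $\sum c_ie_i$ with nonzero coordinates if and only if the $c_i$ have the same sign. In that case $M$ is given by (\ref{mirror}) up to phases of rows and columns, $|u_i|^2=|v_i|^2=c_i/\sigma$, and all $r$ masses equal $|\sigma|/2$.
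\end{theorem}

Tied weights do not give a dense set, and for them three generations can have different masses. Define $d_1,d_2,d_3$ by
\[
d_1+d_3=\tfrac13\partial_-^2,\qquad d_2=\tfrac12\partial_-(\partial_+-\partial_-),\qquad d_3-d_1=(\partial_+-\partial_-)^2,
\]
so that $\delta=(\lambda\partial_++(1-\lambda)\partial_-)^2=(3-\lambda^2)d_1+4\lambda d_2+(3+\lambda^2)d_3$. Take
\[
a=(-d_1,\ -d_2-\tfrac12d_1,\ -d_3),\qquad b=(d_1,\ d_2-\tfrac12d_1,\ d_3).
\]
The coefficients (\ref{GH}) of $\delta$ are
\[
G=\begin{pmatrix}-\lambda(1+\lambda)&4\lambda&3+\lambda^2\\ 1-\lambda^2&-2(1-\lambda)&3+\lambda^2\\ (3-\lambda)(1+\lambda)&4\lambda&-\lambda(3-\lambda)\end{pmatrix},
\]
\[
H=\begin{pmatrix}-\lambda(3+\lambda)&9-\lambda^2&(3+\lambda)(1-\lambda)\\ 4\lambda&-2(3-\lambda)&4\lambda\\ 3+\lambda^2&3+\lambda^2&-\lambda(1-\lambda)\end{pmatrix}.
\]
They satisfy (\ref{pq}) with
\[
p=\Big(3+\lambda,\ \frac{4\lambda}{1-\lambda},\ \frac{3+\lambda^2}{3-\lambda}\Big),\qquad
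q=\Big(1+\lambda,\ \frac{4\lambda}{3-\lambda},\ \frac{3+\lambda^2}{1-\lambda}\Big).
\]
For $0<\lambda<1$ these are positive, and $u_i=\sqrt{p_i}$, $v_j=\sqrt{q_j}$, $M_{ij}=\sqrt{p_i/q_j}\,G_{ij}$ solve (\ref{balance}). The matrix $MM^T$ is similar to $GH^T$. At $\lambda=1/2$,
\[
16\,GH^T=\begin{pmatrix}392&-80&52\\-70&208&-26\\140&-80&304\end{pmatrix},
\]
which has the three different eigenvalues $252$ and $326\pm2\sqrt{5401}$.

\section{From One More Generation to a Hierarchy}

Let $d_1,\dots,d_r$ be any basis of a space $V$ of rules, and put $d_0=0$. Choose positive numbers $p_0,\dots,p_r$ with sum one. For $0\le i\le r$ set
\[
e_i=d_i-\sum_kp_kd_k,\qquad a_i=-e_i,\qquad b_i=e_i,\qquad v_i=\sqrt{p_i}.
\]
This model has $r+1$ generations. Given $\delta=\sum_{i\ge1}c_id_i$, with coordinates of any sign, define
\[
c_0=-\sum_{i\ge1}c_i,\qquad C=\diag\Big(\frac{c_i}{2p_i}\Big),\qquad R=1-2vv^T,\qquad M=-RCR .
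\]
Again $X_f=ME+EM$ with $E=\diag(e_if)$. The vectors $Ev$ and $Cv$ are orthogonal to $v$, because $\sum p_ie_i=0$ and $\sum c_i=0$. The reflection $R$ fixes them and reverses $v$. Therefore $Mv=Cv$ and $MEv=-CEv+2(v^TCEv)v$. As $C$ and $E$ commute,
\[
X_fv=2\,(v^TCEv)\,v=\Big(\sum_{i=0}^rc_i\,e_if\Big)v=(\delta f)\,v .
\]
So $\delta$ is carried with $\Psi=(0,v)$, and the masses are the absolute values of the diagonal entries of $C$.

The mass ratios at any one rule can be prescribed. Given that rule and positive numbers $m_0,\dots,m_r$, choose the basis so that the rule is $d_1+\dots+d_r$, and take $p_i$ proportional to $|c_i|/m_i$. Thus:

\begin{theorem}\label{extra}
For any $r$-dimensional space of rules, a model with $r+1$ generations carries them all, with a fixed $\Psi$ and with $M$ real, symmetric and linear in the rule. Its masses are $|c_i|/(2p_i)$, $0\le i\le r$. The model can be chosen to give any positive mass ratios at a prescribed rule.
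\end{theorem}

For instance, let $\partial=(\partial_++\partial_-)/2$, let $W=(\partial_+-\partial_-)/2$ be the Wilson term, and put $\theta_k=\lambda_k-\mu_k$. The second derivative (\ref{family}) is
\[
\delta=\partial^2+(\theta_1+\theta_2)\,\partial W+\theta_1\theta_2\,W^2 .
\]
In this basis, with equal $p_i$, the four masses are in the ratios
\[
1\ :\ |\theta_1+\theta_2|\ :\ |\theta_1\theta_2|\ :\ |(1+\theta_1)(1+\theta_2)| .
\]
Near the symmetric rule the first three have orders $\theta^0,\theta^1,\theta^2$. This is the pattern that the opening section of \cite{gen} obtained as a matter of notation. Here it belongs to the spectrum of a mass matrix, together with a fourth mass of order one.

It remains to see when the extra generation is needed. Let $n\ge2$, and let a model with $n+1$ generations carry (\ref{family}) for independent weights in an interval. Theorem \ref{rigid} applies. Each coordinate $c_i$ in the mirror basis is a nonzero polynomial in the weights, so all the $c_i$ are nonzero for generic weights. There are four consequences.

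First, the masses cannot be unequal on a nonempty open set of weights. Second, a fixed $\Psi$ would fix $u$ or $v$, hence the ratios of the $c_i$, which contradicts density. Third, $|M_{12}|^2=c_1c_2$ on a dense set. If $M$ were linear in the rule this would hold on all of $V$, where $c_1c_2$ takes negative values.

Fourth, some real weights are missed. Start from generic weights and let $\lambda_1$ run over $\mathbb R$. The $c_i$ are nonzero affine functions of $\lambda_1$. They are not all proportional, since the rules at $\lambda_1=0$ and $\lambda_1=1$ are linearly independent. Two affine functions that are not proportional have opposite signs on some open interval. At a generic point of that interval the rule is not carried. Together with Theorems \ref{count} and \ref{extra}, this gives:

\begin{theorem}\label{four}
Let $n\ge2$, and let the weights in (\ref{family}) vary independently in an interval. The least number of generations that carries the family is $n+2$ if we require any one, or all, of the following: masses not all equal on a nonempty open set of weights; a state $\Psi$ independent of the rule; a mass matrix linear in the rule; all real weights.
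\end{theorem}

The two generation model of \cite{gen} has all four properties. Its full analogue for second derivatives therefore has four generations.

\section{From There to Noncommuting Averages?}

So far $f_\uparrow$ and $f_\downarrow$ have been diagonal. By a change of basis on each sheet, this covers all commuting families of Hermitian matrices. The hypothesis cannot be dropped. Let $f_\uparrow,f_\downarrow$ be arbitrary Hermitian matrices, linear in $f$. Ask for one pair of unit vectors $u,v$ such that every $\delta\in V$ has an $M$ with
\begin{equation}\label{nc}
X_fv=(\delta f)\,u,\qquad X_f^*u=(\delta f)\,v\qquad\text{for all }f.
\end{equation}

Write $f_\uparrow u=\alpha u+x$ and $f_\downarrow v=\beta v+y$, with $\alpha,\beta$ real, $x\perp u$ and $y\perp v$, all linear in $f$. Then
\[
\delta f=u^*X_fv=(\beta-\alpha)\,u^*Mv+u^*My-x^*Mv .
\]
So every $\delta\in V$ is a complex combination of $2N-1$ fixed forms: $\beta-\alpha$, the $N-1$ coordinates of $y$, and the conjugates of the $N-1$ coordinates of $x$. Real forms that are independent over $\mathbb R$ are independent over $\mathbb C$, so $r\le2N-1$.

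Conversely, let $r\le 2N-1$. Choose $z_0\in V$ and a column $z$ of $N-1$ elements of $V+iV$ so that $z_0$ and the real and imaginary parts of $z$ span $V$. Any rule in $V$ is $\delta=c_0z_0+\operatorname{Re}(c^*z)$, with $c_0$ real and $c\in\mathbb C^{N-1}$. Put
\[
f_\downarrow=-f_\uparrow=\begin{pmatrix}z_0f&(zf)^*\\ zf&-(z_0f)\,1\end{pmatrix},\qquad
M=\frac12\begin{pmatrix}c_0&c^*\\ c&-c_0\,1\end{pmatrix}.
\]
Then $X_f$ is Hermitian and its first column is $(\delta f,0,\dots,0)^T$. So (\ref{nc}) holds with $u=v=(1,0,\dots,0)^T$, and we have:

\begin{theorem}
With arbitrary Hermitian $f_\uparrow,f_\downarrow$, the least $N$ for which one pair $u,v$ satisfies (\ref{nc}) on an $r$-dimensional space of rules is $\lceil(r+1)/2\rceil$.
\end{theorem}

For second derivatives this number is two. The need for three generations thus comes from the commutativity of the averages.

\section*{Postlude}

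These are theorems about the toy models of \cite{gen}. As there, $f\mapsto A_f$ is linear but need not be multiplicative, so the models are not spectral triples, and nothing is claimed about the observed fermions.

The count holds in all three readings of the conjecture, whereas Theorems \ref{rigid} and \ref{four} use (\ref{carry}). They fail under (W2): take $a_i=0$, let the $b_j$ be a basis of $V$, let $M$ have the coordinates of $\delta$ as its only nonzero row, and use $\psi_\uparrow=0$, $\psi_\downarrow=(1,\dots,1)^T$. We do not know whether they survive under (W1), and we have not classified the minimal models for tied weights.

\end{document}
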